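\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cof}{\operatorname{cof}}
\newcommand{\mo}{\operatorname{o}}
\newcommand{\hull}{\operatorname{Hull}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{\bfseries Lower bounds for mutual stationarity with divergent cofinalities from weak covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Adolf's theorem that a mutually stationary sequence with alternating blocks of cofinalities, countable cofinality allowed, yields cardinals of high Mitchell order in the core model. The proof starts from an arbitrary witness to mutual stationarity and adds one initial segment of the ordinals to it. It needs no closure properties of the witness and no ultrapower of $K$ by the uncollapsing map. The same comparison gives Adolf's two lower bounds at the level of $0^\P$, including the one for J\'onsson cardinals $\lambda<\aleph_\lambda$.
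\end{abstract}

\section{Introduction}

\begin{definition}[Foreman--Magidor]
Let $\kappa_i$, for $i<\delta$, be regular uncountable cardinals listed in increasing order, with supremum $\lambda$. Sets $S_i\subseteq\kappa_i$ form a \emph{mutually stationary} sequence if every algebra on $\lambda$, in a countable language, has a subalgebra $A$ such that $\sup(A\cap\kappa_i)\in S_i$ for each $\kappa_i\in A$.
\end{definition}

Stationary sets of points of countable cofinality are always mutually stationary \cite{FM01}. Sequences that mix cofinalities can be obtained from large cardinals, as in Liu and Shelah \cite{LS97} and in Adolf and Ben-Neria \cite{AB22}. Adolf, Cox and Welch \cite{ACW18} found lower bounds for such sequences when all the cofinalities are uncountable. The main theorem of Adolf \cite{Ado19} removes that restriction for sequences with alternating blocks, and our purpose is to give it a simpler proof.

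\begin{thm}[Adolf]\label{first}
Suppose that there is no $0^\P$ and that $2\le k,l<\omega$. Let $\seq{S_n:k\le n<\omega}$ be mutually stationary, where $S_n\subseteq\aleph_n$ is stationary and concentrates on cofinality $\mu_n$. Suppose that for some sequence $\seq{n_i:i<\omega}$:
\begin{itemize}
\item $n_{i+1}\ge n_i+l$, and $\mu_{n_i+j}=\mu_{n_i}$ for all $j<l$;
\item at least two values occur infinitely often in $\seq{\mu_{n_i}:i<\omega}$.
\end{itemize}
Then for infinitely many $n$ there is $\kappa_n$ such that
\[
(\kappa_n^+)^K<\aleph_n\qquad\text{and}\qquad
\mo^K(\kappa_n)\ge\max\bigl(\aleph_n,(\kappa_n^{+(l+1)})^K\bigr).
\]
\end{thm}

The proofs in \cite{ACW18} and \cite{Ado19} compare $K$ with a collapsed hull of itself, and both first arrange that $K$ truncates within two steps. In \cite{Ado19} this is the part that has to cope with countable cofinalities. The hulls are shrunk and then extended along $\omega_1$-chains, so that a result of Cox \cite[Corollary 19]{Cox09} makes certain ultrapowers by the uncollapsing map iterable. If the first extender has a small critical point, one presses down, builds a new stationary set of hulls, and repeats the argument.

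We omit all of this. By weak covering, the cofinalities of the successor cardinals of $K$ never decrease from $\aleph_2$ on. A direct calculation transfers this monotonicity to non-truncating iterates of $K$, for the successor cardinals that no extender overlaps. In a hull the monotonicity is easy to destroy: we put all of some $\aleph_a$ into the hull and leave a small cofinality above it. A mouse that projects must then appear in the comparison, and it does not matter when. The usual fine structural calculation finishes the proof. Our inputs are basic facts about iterations, the universality of $K$, and weak covering, all of which are also used in \cite{Ado19}.

Adolf's second theorem takes three more lines. Write $S^n_m=\{\alpha<\aleph_n:\cof(\alpha)=\aleph_m\}$.

\begin{thm}[Adolf]\label{second}
If $k<l<\omega$ and $\seq{S^n_{f(n)}:l<n<\omega}$ is mutually stationary for every $f:\omega\to\{k,l\}$, then $0^\P$ exists.
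\end{thm}

For his third theorem Adolf uses a pseudo-drop in the style of Mitchell \cite{Mit99}. The device described above replaces that as well.

\begin{thm}[Adolf]\label{third}
If some J\'onsson cardinal $\lambda$ satisfies $\lambda<\aleph_\lambda$, then $0^\P$ exists.
\end{thm}

Section 2 lists the background and computes two cofinalities. Theorems \ref{first} and \ref{second} are proved in Section 3. Section 4, which is not needed for them, proves Theorem \ref{third}. Questions and attributions come last.

\section{Preliminaries}

From now on $0^\P$ does not exist. Premice, iterations and the core model $K$ are those of \cite[Chapters 4 and 8]{Zem02}, as in \cite{ACW18,Ado19}. In particular, the order $\mo^M(\kappa)$ is measured by indices on the extender sequence. For a cardinal $\tau>\kappa^+$ of $M$, the inequality $\mo^M(\kappa)\ge\tau$ means the same if extenders are counted by order type.

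We write $M|\alpha$ for $M$ cut off at $\alpha$, without a top extender, and $\rho_n(M)$ for the height of the $n$-th reduct. If $\gamma$ is the largest cardinal of $M$, then $(\gamma^+)^M$ is the height of $M$. We call $M$ \emph{$(n+1)$-sound above $\xi$} if it is $n$-sound and $M=\hull^M_{n+1}(\xi\cup\{p^M_{n+1}\})$. Cofinalities and cardinalities without a superscript are computed in $V$. The cofinality of a set of ordinals is that of its order type.

Normal iterations are linear. Given one, with models $\seq{M_i:i\le\theta}$ and maps $\pi_{h,i}$, let $\kappa_i$ and $\nu_i$ be the critical point and the index of the $i$-th extender, and put
\[
\xi_i=\sup\nolimits_{h<i}\nu_h .
\]
We use the following standard facts. For (F1)--(F5) see \cite{Zem02}. Fact (F6) is the weak covering lemma, and in this form it is contained in \cite[Theorem 1]{Cox09}.

\begin{itemize}
\item[(F1)] If an extender of $M$ has index $\nu$ and critical point $\kappa$, then no $\kappa'<\kappa$ has order $\ge\kappa$ in $M|\nu$. Thus $\mo^M(\kappa')<\kappa$ whenever $\kappa'<\kappa$ and $\kappa$ is measurable in $M$.

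\item[(F2)] Let $h<i\le\theta$. Then $M_h|\nu_h=M_i|\nu_h$, the ordinal $\kappa_h$ is a cardinal of $M_i$, and $\mo^{M_i}(\kappa_h)=\nu_h$. If $i<\theta$, then $\nu_h\le\kappa_i$. If $\pi_{h,i}$ is total, then its critical point is $\kappa_h$, and $M_h$ and $M_i$ have the same subsets of $\kappa_h$.

\item[(F3)] Suppose that there is no truncation, and that $M_0$ is $K$ or a passive mouse satisfying $\ZFC^-$. Then $\pi_{0,i}$ is elementary and continuous at the successor cardinals of $M_0$, and $M_i=\{\pi_{0,i}(f)(a):f\in M_0,\ a\in[\xi_i]^{<\omega}\}$.

\item[(F4)] Suppose that there is a truncation. Then there is a last stage $b<\theta$ at which the model or the degree drops. If $m$ is the final degree and $b<i\le\theta$, then $M_i$ is $(m+1)$-sound above $\xi_i$, and $\pi_{i,\theta}$ is total and maps $\rho_m(M_i)$ cofinally into $\rho_m(M_\theta)$. If also $i<\theta$, then $\kappa_i<\rho_m(M_i)$.

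\item[(F5)] The co-iteration of $K$ with a set-sized mouse $N$ terminates. The $N$-side does not truncate, and its last model is an initial segment of the last model on the $K$-side.

\item[(F6)] If $\tau\ge\aleph_2$ is a successor cardinal of $K$, then $\cof(\tau)=|\tau|$.
\end{itemize}

The two parts of the next lemma correspond to (F4) and (F3). Part (a) is a case of \cite[Lemma 10]{ACW18}.

\begin{lemma}\label{cofs}
Let $\gamma$ be an infinite cardinal of a premouse $Q$, and let $\xi<\tau=(\gamma^+)^Q$.
\begin{itemize}
\item[(a)] If $Q$ is $(n+1)$-sound above $\xi$ and $\tau\le\rho_n(Q)$, then $\cof(\tau)=\cof(\rho_n(Q))$.
\item[(b)] If $\pi:K\to Q$ is an iteration map and $Q=\{\pi(f)(a):f\in K,\ a\in[\xi]^{<\omega}\}$, then $\cof(\tau)=\cof((\delta^+)^K)$, where $\delta$ is least with $\pi(\delta)\ge\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\tau$ is the union of a $\subseteq$-increasing sequence $\seq{Y_\beta:\beta<\rho}$ of bounded subsets, then $\cof(\tau)=\cof(\rho)$. We use this in both parts.

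(a) We may assume $\tau<\rho_n(Q)$. Every $\alpha<\tau$ is a value of the $\Sigma_1$ Skolem function of the $n$-th reduct at arguments from $\xi\cup\{p^Q_{n+1}\}$. For $\beta<\rho_n(Q)$, let $Y_\beta$ consist of those $\alpha<\tau$ for which this has a witness in the $\beta$-th level of the $S$-hierarchy. The reduct is amenable, so $Y_\beta$ belongs to $Q$ and has size at most $\gamma$ there. Hence it is bounded in $\tau$.

(b) Put $\eps=(\delta^+)^K$. If $\pi(\delta)<\tau$, then $\pi(\eps)=\tau$, and we are done because $\pi$ is continuous at $\eps$. Otherwise $\xi<\tau\le\pi(\delta)$, so the ordinals below $\tau$ are represented by functions $[\delta]^{<\omega}\to\delta$ in $K$. List all such functions in $K$ as $\seq{f_\eta:\eta<\eps}$, and let
\[
Y_\beta=\tau\cap\{\pi(f_\eta)(a):\eta\le\beta,\ a\in[\xi]^{<\omega}\}\qquad(\beta<\eps).
\]
Given $\beta$, let $g\in K$ map $\delta$ onto $\{f_\eta:\eta\le\beta\}$. Since $\pi[\delta]\subseteq\gamma$,
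\[
Y_\beta\subseteq\{\pi(g)(\zeta)(a):\zeta<\gamma,\ a\in[\xi]^{<\omega}\}.
\]
The set on the right belongs to $Q$ and has size at most $\gamma$ there. Hence $Y_\beta$ is bounded in $\tau$.
\end{proof}

For an uncountable limit cardinal $\lambda$, let $\A_\lambda$ be $(H_{\lambda^+},\in)$ expanded by a well-order and by the premouse $K|\lambda^+$. For $X\prec\A_\lambda$, let $\sigma_X:H_X\to X$ invert the transitive collapse, and let $K_X$ be the version of $K|\lambda^+$ in $H_X$. As $K_X$ embeds elementarily into $K|\lambda^+$, it is a passive mouse satisfying $\ZFC^-$. For each limit ordinal $\alpha\in X$ there is an increasing cofinal map $\cof(\alpha)\to\alpha$ in $X$, so
\begin{equation}\label{collapse}
\cof(\sigma_X^{-1}(\alpha))=\cof(X\cap\alpha)=\cof(X\cap\cof(\alpha)).
\end{equation}
For an infinite cardinal $\mu\in X$, let $X[\mu]=\{f(\zeta):f\in X,\ \zeta<\mu\}$ be the Skolem hull of $X\cup\mu$. Then, as in \cite{Bau91},
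\begin{equation}\label{add}
\sup(X[\mu]\cap\alpha)=\sup(X\cap\alpha)\qquad\text{if $\alpha\in X$ and $\cof(\alpha)>\mu$,}
\end{equation}
because $\sup(\alpha\cap f[\mu])\in X\cap\alpha$ for each function $f\in X$.

\section{Sequences with alternating blocks}

\begin{definition}
Let $\lambda$ be an uncountable limit cardinal of a premouse $N$, and let $\tau<\lambda$ be an infinite successor cardinal of $N$. A cardinal $\kappa$ of $N$ \emph{overlaps} $\tau$ if
\[
N\models\ \kappa^+<\tau\le\mo(\kappa)<\lambda .
\]
Such a $\kappa$ is measurable in $N$. If there is none, $\tau$ is \emph{free} (in $N$, below $\lambda$).
\end{definition}

\begin{lemma}\label{many}
The free cardinals are unbounded in $\lambda$.
\end{lemma}

\begin{proof}
By (F1), the successor of a measurable cardinal is free. So suppose that some $\eta<\lambda$ bounds the measurable cardinals below $\lambda$. By (F1), at most one of them has order above $\eta$. Hence the overlapped cardinals are bounded in $\lambda$.
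\end{proof}

The next proposition is the only comparison needed for Theorem \ref{first}. It does not mention hulls.

\begin{proposition}\label{main}
Let $\lambda$ be an uncountable limit cardinal of a passive set-sized mouse $N\models\ZFC^-$. Suppose that there are free cardinals $\tau_0<\tau_1$ with $\cof(\tau_0)>\cof(\tau_1)$ and $\cof(\tau_0)\ge\aleph_2$. Then all sufficiently large free cardinals below $\lambda$ have the same cofinality.
\end{proposition}

\begin{proof}
Co-iterate $K$ with $N$. By (F5) there is an iteration map $j:N\to N^*$ to the last model on the $N$-side. Put $\lambda^*=\sup j[\lambda]$, and let $T$ be the set of images under $j$ of the free cardinals. This set is cofinal in $\lambda^*$. By (F3), its members are free in $N^*$ below $j(\lambda)$ and have the same cofinalities as their preimages. So it suffices to show that $\cof$ is eventually constant on $T$.

Let $\seq{M_i:i\le\theta}$ be the part of the $K$-side that uses indices below $\lambda^*$, so that $M_\theta|\lambda^*=N^*|\lambda^*$. For $\tau=(\gamma^+)^{N^*}\in T$, let $i(\tau)$ be the least $i$ such that $i=\theta$ or $\kappa_i\ge\gamma$. We claim that
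\begin{equation}\label{bounded}
\xi_{i(\tau)}<\tau .
\end{equation}
Let $h<i(\tau)$. In $N^*$ we have $\kappa_h^+<\tau$ and $\mo(\kappa_h)=\nu_h<j(\lambda)$. Since $\tau$ is free, $\nu_h<\tau$. Moreover $\nu_h\le\kappa_{h+1}<\gamma$ unless $h+1=i(\tau)$. This proves \eqref{bounded}.

\medskip
\noindent\emph{Case 1: for some $n$, some $(n+1)$-sound $Q\trianglelefteq M_\theta$ has $\rho_{n+1}(Q)<\lambda^*\le\rho_n(Q)$.}
Take the shortest such $Q$. Its proper initial segments are sound, so none of height at least $\lambda^*$ projects below $\lambda^*$. Hence $Q$ and $N^*$ have the same cardinals below $\lambda^*$. By Lemma \ref{cofs}(a), every $\tau\in T$ above $\rho_{n+1}(Q)$ has cofinality $\cof(\rho_n(Q))$.

\medskip
Assume now that Case 1 fails. For the reason just given, $M_\theta$ and $N^*$ have the same cardinals below $\lambda^*$. So if $\tau=(\gamma^+)^{N^*}\in T$ and $\pi_{i(\tau),\theta}$ is total, then $\tau=(\gamma^+)^{M_{i(\tau)}}$ by (F2).

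\medskip
\noindent\emph{Case 2: there is a truncation before $\theta$.}
Take $b$ and $m$ from (F4). Since $M_\theta$ is $m$-sound and Case 1 fails, $\lambda^*\le\rho_m(M_\theta)$. Let $\tau=(\gamma^+)^{N^*}\in T$ with $\gamma>\kappa_b$, and put $i=i(\tau)$, so that $i>b$. Then $\tau\le\rho_m(M_i)$: we have just seen this for $i=\theta$, and for $i<\theta$ it follows from $\gamma\le\kappa_i<\rho_m(M_i)$. By \eqref{bounded}, Lemma \ref{cofs}(a) and (F4),
\[
\cof(\tau)=\cof(\rho_m(M_i))=\cof(\rho_m(M_\theta)),
\]
which does not depend on $\tau$.

\medskip
\noindent\emph{Case 3: there is no truncation before $\theta$.}
For $\tau=(\gamma^+)^{N^*}\in T$, let $\delta$ be least with $\pi_{0,\theta}(\delta)\ge\gamma$, and put $\eps(\tau)=(\delta^+)^K$. The function $\eps$ is non-decreasing. As $\pi_{i(\tau),\theta}$ is the identity below $\gamma$, the same $\delta$ is least with $\pi_{0,i(\tau)}(\delta)\ge\gamma$. So $\cof(\tau)=\cof(\eps(\tau))$ by \eqref{bounded}, (F3) and Lemma \ref{cofs}(b). Now (F6) gives
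\[
\aleph_2\le\cof(\tau_0)\le|\eps(j(\tau_0))|\le|\eps(j(\tau_1))|=\cof(\tau_1).
\]
This contradicts the hypothesis, so Case 3 does not occur.
\end{proof}

For the rest of this section $\lambda=\aleph_\omega$. Let
\[
F=\{n\ge2:\text{some free cardinal of $K$ has cardinality }\aleph_n\}.
\]
This set is infinite by Lemma \ref{many}.

\begin{corollary}\label{pattern}
If $X\prec\A_\lambda$, then at most one value occurs infinitely often in the sequence $\seq{\cof(X\cap\aleph_n):n\in F}$.
\end{corollary}

\begin{proof}
Suppose that $\mu$ occurs infinitely often. Choose $a<c$ in $F$ with $\mu<\aleph_a$ and $\cof(X\cap\aleph_c)=\mu$, and put $Y=X[\aleph_a]$. For $n\in F$, the least free cardinal of $K$ of cardinality $\aleph_n$ is definable in $\A_\lambda$. Let $\bar\tau_n$ be its preimage under $\sigma_Y$. The $\bar\tau_n$ are free in $K_Y$ below $\sigma_Y^{-1}(\lambda)$, and cofinal in that ordinal. By (F6), \eqref{collapse} and \eqref{add},
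\[
\cof(\bar\tau_a)=\aleph_a,\qquad \cof(\bar\tau_n)=\cof(X\cap\aleph_n)\quad\text{for $n>a$ in $F$}.
\]
Proposition \ref{main} applies to $K_Y$ and the pair $\bar\tau_a<\bar\tau_c$. So the sequence is eventually constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
By mutual stationarity there is $X\prec\A_\lambda$ with $\cof(X\cap\aleph_n)=\mu_n$ for all $n\ge k$. By Corollary \ref{pattern}, one of the two recurring values equals $\mu_n$ for only finitely many $n\in F$. Hence infinitely many of the blocks $[n_i,n_i+l)$ are disjoint from $F$.

Let $[n,n+l)$ be such a block and put $\beta=\aleph_n$. Successors and orders are now computed in $K$. Let $\tau$ be the least successor cardinal of $K$ that is $\ge\beta$, and let $\tau'=\beta^{+(l-1)}$. Then $\aleph_n\le\tau\le\tau'\le\aleph_{n+l-1}$, so neither $\tau$ nor $\tau'$ is free. Let $\kappa$ overlap $\tau$, and let $\kappa'$ overlap $\tau'$.

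The minimality of $\tau$ gives $\kappa^+<\beta$. Also $\kappa'\le\beta$, because $\kappa'$ is a limit cardinal of $K$ below $\tau'$. Both $\kappa$ and $\kappa'$ have order at least $\beta$, so $\kappa=\kappa'$ by (F1). As $\kappa^{++}\le\beta$,
\[
\mo(\kappa)\ge\beta^{+(l-1)}\ge\max\bigl(\aleph_n,\kappa^{+(l+1)}\bigr).
\]
Thus $\kappa_n=\kappa$ is as required.
\end{proof}

The proof also gives $\mo^K(\kappa_n)<\aleph_\omega$. By (F1), the $\kappa_n$ are therefore cofinal in $\aleph_\omega$.

\begin{proof}[Proof of Theorem \ref{second}]
If $0^\P$ does not exist, choose $f$ so that it takes each of the values $k$ and $l$ infinitely often on $F$. There is $X\prec\A_\lambda$ with $\cof(X\cap\aleph_n)=\aleph_{f(n)}$ for all $n>l$. This contradicts Corollary \ref{pattern}.
\end{proof}

\section{Small J\'onsson cardinals}

We still assume that $0^\P$ does not exist. Towards a contradiction, let $\lambda=\aleph_\delta$ be the least J\'onsson cardinal with $\delta<\lambda$. No cardinal in the interval $(\delta,\lambda)$ is a fixed point of the aleph function, so none is J\'onsson or weakly inaccessible.

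First, $\lambda$ is a limit cardinal. A regular cardinal with a non-reflecting stationary subset is not J\'onsson, by a theorem of Tryba \cite{Try84} and Woodin, and successors of regular cardinals have such subsets. If $\nu$ is singular, then $(\nu^+)^K=\nu^+$ by (F6), and $\square_\nu$ holds in $K$ \cite{SZ01}. So $\square_\nu$ holds in $V$, and $\nu^+$ has such a subset too.

The following lemma is proved by Kleinberg's argument \cite{Kle73}.

\begin{lemma}\label{rowbottom}
There is a cardinal $\nu<\lambda$ such that, for every $\chi<\lambda$, every algebra on $\lambda$ has a subalgebra $A$ with $|A|=\lambda$ and $|A\cap\chi|<\nu$.
\end{lemma}

\begin{proof}
Call a subalgebra \emph{large} if it has size $\lambda$. Take $X\prec\A_\lambda$ with $|X\cap\lambda|=\lambda$ and $\lambda\not\subseteq X$, and a cardinal $\nu\in X\cap(\delta,\lambda)$ with $\nu\not\subseteq X$. Every algebra on $\lambda$ has a large subalgebra that omits some ordinal below $\nu$. Otherwise $X$ would contain a counterexample, and $X\cap\lambda$ would be a subalgebra of it.

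Given an algebra and $\chi$, choose a large subalgebra $A$ with $\chi'=|A\cap\chi|$ least. Suppose that $\chi'\ge\nu$. Identify $A$ with $\lambda$ so that $A\cap\chi$ becomes $\chi'$, and add operations witnessing that $\chi'$ is not J\'onsson. A large subalgebra that omits an ordinal below $\nu$ now meets $\chi'$ in a set of size less than $\chi'$. This contradicts the choice of $A$.
\end{proof}

Choose free cardinals $\tau_0<\tau_1$ of $K$ below $\lambda$ with $\max(\nu,\aleph_2)\le|\tau_0|<|\tau_1|$. The lemma gives $X\prec\A_\lambda$ containing both, with $|X\cap\lambda|=\lambda$ and $|X\cap\tau_1|<|\tau_0|$. Put $Y=X[|\tau_0|]$, $N=K_Y$ and $\sigma=\sigma_Y$, so that $\sigma(\lambda)=\lambda$. By (F6), \eqref{collapse} and \eqref{add},
\[
\cof(\sigma^{-1}(\tau_0))=|\tau_0|>\cof(\sigma^{-1}(\tau_1)).
\]
So Proposition \ref{main} applies to $N$. We keep the notation of its proof.

\begin{lemma}\label{overlap}
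For every sufficiently large regular $\mu<\lambda$, writing $\Omega=\mu^+$, there is a measurable cardinal $\kappa$ of $N$ with $(\kappa^+)^N<\Omega\le\mo^N(\kappa)<\lambda$.
\end{lemma}

\begin{proof}
Let $\mu>\max(\delta,\aleph_2)$. Then $\sigma(\Omega)$ is a regular cardinal in $(\delta,\lambda)$, hence a successor cardinal. So $\Omega=(\chi^+)^{H_Y}$ for some cardinal $\chi$ of $H_Y$, and $|\chi|=\mu$.

We claim that each successor cardinal $\tau$ of $N$ in $(\chi,\Omega]$ has cofinality at least $\mu$. We may assume $\tau<\Omega$. By (F6) and elementarity, $\cof^{H_Y}(\tau)=\chi$. So $\chi$ is regular in $H_Y$, and it suffices to show that $\cof(\chi)=\mu$. This is a lemma of Shelah (see \cite[2.15]{FM95}), whose proof we recall. In $H_Y$, fix cofinal sets $A_\alpha\subseteq\chi$, for $\alpha<\Omega$, with pairwise bounded intersections. Any proper initial segment of this sequence can be made pairwise disjoint by passing to tails. In $V$, write $\chi$ as an increasing union of $\mu$ sets of size less than $\mu$. If $\cof(\chi)<\mu$, one of these sets meets $\Omega$ many $A_\alpha$ cofinally. It then has $\mu$ pairwise disjoint nonempty subsets, which is impossible.

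If $\mu$ is large enough, the claim and Proposition \ref{main} show that no cardinal in $(\chi,\Omega]$ is free. Since successors of measurable cardinals are free, $N$ has no measurable cardinal in $[\chi,\Omega)$. So every successor cardinal of $N$ in $(\chi,\Omega]$ is overlapped by some $\kappa<\chi$, and by (F1) it is always the same $\kappa$. These successor cardinals have supremum $\Omega$, so $\kappa$ is as required.
\end{proof}

\begin{lemma}\label{height}
$\lambda^*=\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{overlap} and (F1), the measurable cardinals of $N$ are unbounded in $\lambda$. Let $\beta<\lambda$ be one of them. The co-iteration of $K|\sigma(\beta)$ with $N|\beta$ forms an initial part of the co-iteration of $K$ with $N$. By the comparison lemma, its models have size at most $|\sigma(\beta)|<\lambda$. Since $N|\beta$ embeds elementarily into $K|\sigma(\beta)$, the Dodd--Jensen lemma shows that the last iterate of $N|\beta$ is an initial segment of that of $K|\sigma(\beta)$. So the image $\beta'$ of $\beta$ at that stage is below $\lambda$, and all later indices are at least $\beta'$. By (F1), all later critical points on the $N$-side are at least $\beta'$ as well. Hence $j[\beta]\subseteq\beta'<\lambda$.
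\end{proof}

For the last step we use, as \cite[Section 4]{Ado19} does, the standard pressing-down fact behind the comparison lemma \cite[Section 4.4]{Zem02}. Let $\Omega$ be regular and uncountable, and suppose that the first $\Omega$ stages of a co-iteration use indices below $\Omega$. Say that a side \emph{reaches} $\Omega$ if some ordinal of one of its models before stage $\Omega$ has its images below $\Omega$ at all later stages before $\Omega$, and has image at least $\Omega$ at stage $\Omega$. The fact is that at most one side reaches $\Omega$.

\begin{proof}[Proof of Theorem \ref{third}]
Case 1 of Proposition \ref{main} cannot hold, since by Lemma \ref{height} the mouse $Q$ would have size less than $\lambda$ and height at least $\lambda$. So Case 2 holds, and $|M_i|\le|\xi_i|$ for $b<i\le\theta$. Take $\Omega>\nu_b$ and $\kappa$ as in Lemma \ref{overlap}.

Let $i$ be least such that $i=\theta$ or $\nu_i\ge\Omega$. The height of $M_i$ is at least $\Omega$, so $\xi_i=\Omega$ and therefore $i=\Omega$. We have $\Omega\in M_\Omega$, because either $\theta=\Omega$ or $\kappa_\Omega\ge\Omega$. Also $|M_h|<\Omega$ for $b<h<\Omega$. Thus a preimage of $\Omega$ shows that the $K$-side reaches $\Omega$.

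On the $N$-side, the images of $\kappa$ before stage $\Omega$ are below $\Omega$, by (F3) and $(\kappa^+)^N<\Omega$. The image $\kappa'$ at stage $\Omega$ has order at least $\Omega$ in a model that agrees with $M_\Omega$ below $\Omega$. If $\kappa'<\Omega$, choose $h<\Omega$ with $\kappa_h>\kappa'$. Then $\kappa'$ has order at least $\kappa_h$ in $M_h|\nu_h$, contrary to (F1). So $\kappa'\ge\Omega$, and both sides reach $\Omega$. This is a contradiction.
\end{proof}

\section{Open questions}

The proof of \eqref{bounded} uses the linearity of the iteration.

\begin{question}
Is there a version of Proposition \ref{main} for the core model below a Woodin cardinal that improves the bounds in Theorems \ref{second} and \ref{third}?
\end{question}

Our argument also leaves untouched the following question from \cite{Ado19}.

\begin{question}
Under the hypotheses of Theorem \ref{first}, must $\mo^K(\aleph_\omega)$ exceed $(\aleph_\omega^{+(l+1)})^K$?
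\end{question}

\section{Acknowledgements and note on sources}

Theorems \ref{first}, \ref{second} and \ref{third} are due to Adolf \cite{Ado19}. Cases 1 and 2 of Proposition \ref{main} reorganize the analysis of the iteration in \cite{ACW18} and \cite{Ado19}. The argument of Case 1 is credited in \cite{ACW18} to Magidor. Computing cofinalities in a hull by weak covering also comes from \cite{ACW18}. Letting the hull's side of the comparison move, and testing cofinalities at successors of measurable cardinals, follow \cite{Ado19}. So do the uses of Shelah's lemma and of the comparison at a regular cardinal in Section 4.

Calculations like Lemma \ref{cofs}(b) are familiar from covering arguments, and one for a single ultrapower is used in \cite{ACW18}. The step that appears to be new is Case 3 together with the choice of $Y$ in Corollary \ref{pattern}. It replaces Proposition 3.2, Lemma 3.3 and the pseudo-drop of \cite{Ado19}.

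\end{document}
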